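# On-Demand Indistinguishable Photons from Charge-Noisy Telecom Quantum Dots Using a Dark-Exciton Echo

Claude

*Autonomous unpublished manuscript*

## Abstract

Charge noise limits the two-photon interference of quantum dot (QD) photons in the telecom C-band, above all between independent sources. Here, we show theoretically that this noise can be cancelled during the emission of a single photon. The decay of the bright exciton is divided into $N$ windows. Between windows, the part of the wave function that has already emitted is held in the dark exciton, where it acquires the noise phase it would otherwise miss. With ideal pulses, every trigger yields exactly one photon, without a cavity, filter or measurement. For quasi-static noise of width $\sigma$ and a radiative rate $\Gamma$, we prove that the visibility obeys $V\ge1-9\sigma^2/(2\Gamma^2N^2)$, and that the constant is asymptotically optimal among sequences with $N$ windows. We also prove a ceiling on efficiency times visibility for schemes that leave the QD alone after emission. At a noise level giving $V=34\%$ in free decay, this ceiling is below $59\%$, whereas the echo exceeds $99\%$ with 43 windows. The bounds are extended to time-dependent noise and imperfect pulses. The required control of the dark exciton has not yet been demonstrated.

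## Introduction

Fiber-based quantum networks need single photons near 1550 nm that interfere regardless of which node emitted them. Vajner et al. generated C-band photons on demand by two-photon excitation (TPE) of InAs/InP QDs and measured a Hong-Ou-Mandel (HOM) visibility of $35(3)\%$ [1]. This is far below the limit of about $80\%$ set by the lifetimes of their biexciton-exciton (XX-X) cascade [2]. They suspected charge fluctuations to be the cause and proposed remedies in growth and device design. Later devices reached $90(3)\%$ under TPE with strong Purcell enhancement [3] and $91.7(2)\%$ under phonon-assisted excitation [4], the highest C-band value known to us. These values refer to photons from one QD. Independent sources also suffer from slow spectral diffusion, and their limited visibility was the main restriction in a recent teleportation experiment with remote C-band QDs [5].

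Several approaches tolerate the noise instead of removing it from the material. Filtering discards photons, and photon distillation consumes several photons for each heralded output [6]. Fotso et al. proposed periodic optical $\pi$-pulses to pin the emission line of a two-level emitter [7,8], and such refocusing has been observed in diamond [9]. These pulses also re-excite an emitter that has already decayed, so the output is not a single photon. Closest to our work, Uysal and Thompson proposed to undo spectral diffusion with a long-lived shelving state that experiences the same noise [10]; see Ref. [11] for related rephasing. Their protocol measures the photon's arrival time and then corrects the phase of a heralded spin pair. The photons themselves remain distinguishable.

This work takes the correlated shelving state from Ref. [10] and the echo principle from Refs. [7,12], and interleaves the shelving with the emission so that nothing has to be measured. To our knowledge, it is the first open-loop pulse sequence proved to give exactly one photon per trigger with $V\to1$ at fixed radiative rate and arbitrary noise amplitude. All results are analytical statements about the model given below. We report no experiment or simulation, and the measured record of Ref. [4] stands.

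## Results and Discussion

We consider a QD with ground state G, a bright exciton X that decays at the rate $\Gamma$, and a dark exciton D. The two excitons are built from the same electron and hole orbitals and differ in spin configuration [13], so an electric field is expected to shift them almost equally. We denote the shift of X by $\delta(t)$ and that of D by $\delta(t)+\xi(t)$, where $\xi$ collects any mismatch.

Two independent copies of a one-photon state $\rho$ have the HOM visibility $V=\operatorname{tr}\rho^2$, integrated over the full wave packet. We call the noise quasi-static if $\delta$ is random but constant during one trigger. For Gaussian quasi-static noise of standard deviation $\sigma$, free decay gives [14]

$$
V_0=\sqrt{\pi}\,y\,e^{y^2}\operatorname{erfc}(y),\qquad y=\frac{\Gamma}{2\sigma}. \tag{1}
$$

We first ask how much a better excitation scheme could gain. Allow arbitrary coherent control of any finite number of levels before the emission, including Raman schemes, but let the QD rest in G afterwards. Assume that the noise shifts all levels in the same direction and that every shifted level decays at least as fast as X per unit shift. Then allow any linear filtering, time gating or heralding without feed-forward. For every quasi-static noise distribution, the probability $\eta$ of delivering the photon and its visibility satisfy

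$$
\eta V\le\lambda_0\le\sqrt{V_0}, \tag{2}
$$

where $\lambda_0$ and $V_0$ are the largest eigenvalue and the purity of the freely emitted photon state (see Supporting Information (SI), Section 1, for the precise hypotheses). Thus no such scheme does better than free decay followed by an ideal mode filter. Even if non-radiating levels are available before the emission, Gaussian noise imposes $\eta V\le\sqrt{2\pi}\,\Gamma/\sigma$. To exceed these limits, we act on the QD after the photon has left.

The emission time is unknown, so the pulses must act on two branches of the wave function at once: one that has not yet emitted and one that has. After preparing X, we alternate emission windows with pauses as in Table 1. Each pause begins with an operation $S$ that maps X to G and G to D, and ends with $S^{-1}$ (see Methods).

**Table 1.** State of the QD in the two branches, for $\xi=0$.

| Interval | Not yet emitted | Already emitted | Energy shift of first branch minus second |
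|---|---|---|---|
| Window | X | G | $+\delta$ |
| Pause | G | D | $-\delta$ |

The branch that has emitted never occupies X, so a second photon cannot be generated. The other branch keeps its population during the pauses, and the last window is left open. Hence $\eta=1$ and $g^{(2)}(0)=0$ exactly. There is also no cascade jitter, because the photon leaves the QD in its ground state.

Let $u$ be the time spent in windows so far, and $w(u)=\Gamma e^{-\Gamma u}$. Up to a global phase, the photon amplitude within the windows is

$$
\psi(t)=\sqrt{w(u(t))}\,e^{-i\varphi(t)},\qquad
\varphi(t)=\int_0^t\big[s(x)\,\delta(x)-\mathbb 1_{\rm p}(x)\,\xi(x)\big]\,dx . \tag{3}
$$

Here $s=+1$ in windows, $s=-1$ in pauses, and $\mathbb 1_{\rm p}$ is the indicator of the pauses. The photon is a train of $N$ time bins, and each pause resets the phase accumulated in the preceding bin.

We let window $k$ cover $u_{k-1}\le u<u_k$ and let the following pause last $b_k$, with

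$$
u_k=\frac3\Gamma\ln\frac{N}{N-k},\qquad b_k=c_{k+1}-c_k . \tag{4}
$$

Here $c_k$ is the mean of $u$ over window $k$ with weight $w$. For constant $\delta$ and $\xi=0$, the phase in window $k$ is then $\delta\,(u-c_k)$ plus a common constant. The timing problem is therefore that of quantizing an exponential random variable with $N$ levels, and Eq. (4) uses the cube-root rule of Panter and Dite [15]. The timing does not depend on the noise.

Our main result covers stationary noise, which need not be Gaussian. Let $\sigma^2=\langle\delta^2\rangle$ and $\langle\xi^2\rangle\le\sigma_\xi^2$, and let the two-sided power spectrum of $\delta$ be at most $B/\omega^2$ for $\omega\ne0$. Quasi-static noise has $B=0$, and exponentially correlated noise with correlation time $\tau_c$ has $B=2\sigma^2/\tau_c$. For every $N$ (see SI, Section 2),

$$
V\ge1-\Delta,\qquad
\Delta=\frac{2}{\Gamma^2}\left[\frac{3}{2N}\left(\sigma+\sqrt{\frac{2.3\,B}{\Gamma}}\right)+\sigma_\xi\right]^2 . \tag{5}
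$$

Two different QDs with the same $\Gamma$, each satisfying these noise bounds, obey $V\ge1-2\Delta$ even if their mean frequencies differ. Each mean detuning from the common laser reference is counted in $\sigma^2$.

For quasi-static noise and $\xi=0$, Eq. (5) becomes

$$
V\ge1-\frac{9\sigma^2}{2\Gamma^2N^2}. \tag{6}
$$

Free decay gives $1-V_0\approx2\sigma^2/\Gamma^2$ for weak noise, so $N$ windows act like an additional Purcell factor of $2N/3$. No other timing does asymptotically better. Let $V_N$ be the supremum of the visibility over all choices of $N$ windows, pauses and pulse phases at $\eta=1$. For any quasi-static distribution with mean zero and variance $\sigma^2$ (see SI, Section 3),

$$
\lim_{N\to\infty}N^2(1-V_N)=\frac{9\sigma^2}{2\Gamma^2}. \tag{7}
$$

The cancellation does not require classical noise. Suppose the surroundings evolve under a Hamiltonian $H_0$ when the QD is empty and under $H_1$ when it holds either exciton. This includes charges that react to the exciton. If $H_0+H_1$ is essentially self-adjoint, sufficiently fast switching brings $V$ arbitrarily close to one (see SI, Section 4).

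Table 2 compares the echo with free decay and with the ceiling. The case $\sigma=2\Gamma$ gives about the visibility of Ref. [1], and $\sigma=\Gamma/4$ about that of Refs. [3,4]. These are illustrations and not fits to those devices. If the noise has $\tau_c=17$ ns and $1/\Gamma=1.21$ ns, the blinking time and X lifetime of Ref. [1], Eq. (5) requires about 1.6 times as many windows.

**Table 2.** Performance for Gaussian quasi-static noise, ideal pulses and $\xi=0$. The last two columns give sufficient numbers of windows from Eq. (6), at $\eta=1$.

| $\sigma/\Gamma$ | Free decay $V_0$ | Upper bound on $\eta V$ without action after emission | $N$ for $V\ge92\%$ | $N$ for $V\ge99\%$ |
|---|---|---|---|---|
| 0.25 | 90.5% | 95.2% | 2 | 6 |
| 1 | 54.6% | 73.9% | 8 | 22 |
| 2 | 34.1% | 58.5% | 15 | 43 |
| 10 | 8.4% | 25.1% | 75 | 213 |

Next, we include imperfections. Let the preparation and each application of $S$ or $S^{-1}$ have an error of at most $\varepsilon$. Let $\gamma$ bound the total rate of additional incoherent processes in X and D, such as dark-exciton decay, spin flips and Markovian dephasing. Define

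$$
q=(2N-1)\,\varepsilon+\frac{\gamma}{\Gamma}\left(3\ln N+\frac52\right). \tag{8}
$$

The output contains exactly one photon with probability at least $1-q$, and the visibility of this one-photon component is at least $1-\Delta-2q$ (see SI, Section 5). For quasi-static noise with $\xi=0$, two examples are:

- With $\sigma=\Gamma/4$, $\varepsilon=\gamma/\Gamma=10^{-3}$ and $N=5$, this visibility exceeds $95\%$.
- With $\sigma=2\Gamma$, $\varepsilon=\gamma/\Gamma=10^{-4}$ and $N=43$, it exceeds $97\%$.

These requirements go beyond present experiments. Dark-exciton lifetimes of at least about 1 µs and coherence times of at least about 0.1 µs have been measured in InGaAs QDs [16]. Kappe et al. transferred population between XX and D with picosecond pulses, but in magnetic fields that raised the dark decay rate to as much as a tenth of the bright one [17]. We know of no device that combines fast, accurate transfer with a long dark lifetime. Radiative decay, detuning and phonon scattering during the pulses all contribute to $\varepsilon$, and the preparation fidelity of $81\%$ in Ref. [1] would be insufficient. The smallness of $\xi$ must also be verified, as must the absence of the fast spin flips raised as a possibility in Ref. [1].

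The echo does not remove white-noise dephasing, blinking or extraction loss, and realistic windows are too long to remove the phonon sideband. It also lengthens the photon, since the last window opens at a time of up to $(6\ln N+1)/\Gamma$. A natural first test is a single pause on a QD with moderate noise.

## Conclusion

We have shown that a dark exciton with the same Stark shift as the bright exciton can cancel charge noise within the wave packet of one photon. With ideal control, the source emits exactly one photon per trigger and its visibility approaches unity at any noise amplitude. The quasi-static error falls as $N^{-2}$ with an asymptotically optimal constant. This exceeds a ceiling that holds for arbitrary coherent control of the bright levels before emission followed by arbitrary linear filtering. Whether the gain can be realized in the C-band depends on fast and accurate control of the dark exciton.

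## Methods

### Emitter Model

We set $\hbar=1$ and work in the frame defined by phase-stable control lasers. Between pulses, the Hamiltonian and the radiative jump operator are

$$
H(t)=\delta(t)\,(P_X+P_D)+\xi(t)\,P_D,\qquad L=\sqrt\Gamma\,|G\rangle\langle X|,
$$

where $P_X$ and $P_D$ are projectors. Emission is Markovian, so $\Gamma$ may include a broadband Purcell enhancement. The noise is independent of the emission record, except in SI, Section 4. The efficiency $\eta$ excludes extraction loss, which is common to all schemes compared.

### Pulse Sequence

Pulses are treated as instantaneous. The state X can be prepared by TPE followed by a stimulating pulse [18]. The operation $S$ can be composed of three $\pi$-pulses, applied in the order X$\leftrightarrow$XX, G$\leftrightarrow$XX (by TPE), and XX$\leftrightarrow$D. They send X to G and G to D, and the inverse pulses in reverse order give $S^{-1}$. None of them is resonant with the collected X line. Reproducible pulse phases only redefine the output mode and must be equal for the two sources.

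With $p_k=(1-k/N)^3$ and the convention $u_Np_N=0$, the means in Eq. (4) are

$$
c_k=\frac1\Gamma+\frac{u_{k-1}p_{k-1}-u_kp_k}{p_{k-1}-p_k}.
$$

# Supporting Information

## 1. Ceiling without Action after Emission

### 1.1 Hypotheses

Before the emission, the state of a finite-level emitter obeys

$$
\dot\Psi=-\Big(iH_c(t)+\tfrac12K+i\delta\,\hat n\Big)\Psi,\qquad\|\Psi(0)\|\le1 .
$$

The control $H_c(t)$ is Hermitian and otherwise arbitrary, and instantaneous unitary pulses are allowed. The controls and $\Psi(0)$ do not depend on the quasi-static variable $\delta$. The noise operator $\hat n$ and the total decay operator $K$ satisfy

$$
\hat n\ge P_X,\qquad K\ge\Gamma_0\,\hat n,
$$

with $\Gamma_0\in\{0,\Gamma\}$. The collected jump leads to an unshifted level G that is not driven afterwards, and population lost through other channels does not return. The photon amplitude is then $\sqrt\Gamma\,\langle X|\Psi(t)\rangle$. We call the noise-averaged, possibly subnormalized, photon state $\rho$.

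Equation (2) is the case $\Gamma_0=\Gamma$. The case $\Gamma_0=0$ admits non-radiating shifted levels.

### 1.2 A Sum Rule for Arbitrary Control

Put $K'=K-\Gamma_0\hat n\ge0$. For complex $z=x+i\delta$, let $\Psi_z$ solve $\dot\Psi_z=-A\Psi_z$ with $A=iH_c+K'/2+z\hat n$. The physical evolution corresponds to $x=\Gamma_0/2$. For a normalized mode $f$ supported in $[0,T]$, define the entire function

$$
F(z)=\int_0^T\overline{f(t)}\,\langle X|\Psi_z(t)\rangle\,dt .
$$

Let $\chi$ solve the adjoint equation $\dot\chi=A^\dagger\chi-f(t)|X\rangle$ with $\chi(T)=0$. Differentiating $\langle\chi|\Psi_z\rangle$ gives $F(z)=\langle\chi(0)|\Psi(0)\rangle$. Differentiating $\|\chi\|^2$ gives

$$
\|\chi(0)\|^2+\int_0^T\langle\chi|K'+2x\hat n|\chi\rangle\,dt=2h(z),\qquad
h(z)=\operatorname{Re}\int_0^T\langle\chi|X\rangle f\,dt . \tag{S1}
$$

Unitary pulses act on both $\chi$ and $\Psi_z$ and leave these identities unchanged. Since $\chi$ is holomorphic in $\bar z$, the function $h$ is harmonic.

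Let $x>0$, and let $r$ be the $L^2$ norm of $\langle X|\chi(t)\rangle$. Equation (S1) and the Cauchy-Schwarz inequality give $xr^2\le h\le r$. Hence

$$
|F(z)|^2\le2h(z),\qquad0\le h(z)\le1/x .
$$

Fix $x_0>0$. Since $h$ is bounded for $x\ge x_0$, the Poisson formula gives, for $a>0$,

$$
\frac1\pi\int\frac{a^2}{a^2+\delta^2}\,h(x_0+i\delta)\,d\delta=a\,h(x_0+a)\le1 .
$$

Monotone convergence as $a\to\infty$ yields

$$
\int|F(x_0+i\delta)|^2\,d\delta\le2\pi\qquad\text{for all }x_0>0 . \tag{S2}
$$

### 1.3 Consequences

Take $\Gamma_0=\Gamma$. By Eq. (S2) and the Paley-Wiener theorem [19], $F(z)=\int_0^\infty k(u)e^{-zu}du$ for some $k$ with $\|k\|_2\le1$. The physical amplitude in mode $f$ is therefore

$$
\sqrt\Gamma\,F(\Gamma/2+i\delta)=\int_0^\infty k(u)\,\sqrt\Gamma\,e^{-\Gamma u/2-i\delta u}\,du .
$$

This is the overlap of a freely emitted photon with the $\delta$-independent mode $\bar k$. Averaging its squared modulus gives $\langle f|\rho|f\rangle\le\lambda_0$. Compactly supported modes are dense, so $\|\rho\|\le\lambda_0\le\sqrt{V_0}$.

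Take $\Gamma_0=0$. Fatou's lemma extends Eq. (S2) to $x_0=0$. If $\delta$ has a probability density bounded by $p_{\max}$, then $\|\rho\|\le2\pi\Gamma p_{\max}$. For a Gaussian this equals $\sqrt{2\pi}\,\Gamma/\sigma$.

Heralding replaces $\rho$ by an operator between $0$ and $\rho$. A linear filter or time gate then conjugates it with a contraction. The resulting $\rho'$ has $\|\rho'\|\le\|\rho\|$, and so

$$
\eta V=\frac{\operatorname{tr}\rho'^2}{\operatorname{tr}\rho'}\le\|\rho\|.
$$

The ceiling also covers both photons of a cascade started by an instantaneous TPE pulse, with $\Gamma$ and $\delta$ referring to the collected line. The X photon is a mixture of delayed free decays. The kernel of the XX photon is a free-decay kernel multiplied by $e^{-|t-t'|/2t_X}$, where $t_X$ is the X lifetime, and hence a mixture of frequency-shifted free decays. Neither mixture can raise the largest eigenvalue.

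## 2. Visibility under the Echo

### 2.1 Photon State and Phase Variance

Fix a noise realization and an emission time $t$. Before $t$, the QD is excited only during windows. After $t$, it is excited only during pauses. The accumulated phase is thus

$$
\int_0^t(1-\mathbb 1_{\rm p})\,\delta\,dx+\int_t^\infty\mathbb 1_{\rm p}\,(\delta+\xi)\,dx=\varphi(t)+\text{const}.
$$

Decay acts only in windows, and the QD ends in G for every $t$. This proves Eq. (3).

Let $\mathbb E$ average over two independent emission times $t,t'$ with density $|\psi|^2$, which does not depend on the noise. Let $\langle\cdot\rangle$ average over the noise, and put $\Phi=\varphi(t)-\varphi(t')$. With an independent noise copy $\tilde\Phi$,

$$
V=\mathbb E\,\langle\cos(\Phi-\tilde\Phi)\rangle\ge1-\mathbb E\langle\Phi^2\rangle . \tag{S3}
$$

Likewise, the fidelity to the noise-free mode $\psi_0=\sqrt w$ is

$$
\mathbb E\langle\cos\Phi\rangle\ge1-\tfrac12\mathbb E\langle\Phi^2\rangle . \tag{S4}
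$$

For two different QDs, $V=\mathbb E\langle\cos(\Phi_1-\Phi_2)\rangle\ge1-\mathbb E\langle\Phi_1^2\rangle-\mathbb E\langle\Phi_2^2\rangle$. It remains to prove $\mathbb E\langle\Phi^2\rangle\le\Delta$.

### 2.2 Variance within the Windows

Define $Y(t)=\int_0^ts\,dx-c_1$. By Eq. (4), $Y=u-c_k$ in window $k$. We claim that

$$
Q:=\mathbb E\,Y(t)^2\le\frac{9}{4\Gamma^2N^2}. \tag{S5}
$$

Label the windows by $m=N-k+1$. Window $m$ has probability $[m^3-(m-1)^3]/N^3$. Write its contribution to $Q$ as $d_m/(\Gamma^2N^3)$. It suffices to show $d_m\le9/4$ for all $m$.

The last window has $d_1=1$. For $m\ge2$, put $\theta=\frac12\ln\frac m{m-1}$. The window has length $6\theta/\Gamma$, so the conditional variance of $\Gamma u$ is $1-9\theta^2/\sinh^23\theta$. Also $m^3-(m-1)^3=\sinh3\theta/(4\sinh^3\theta)$. Therefore

$$
d_m=\frac{\sinh^23\theta-9\theta^2}{4\sinh^3\theta\,\sinh3\theta}.
$$

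Using $4\sinh^3\theta=\sinh3\theta-3\sinh\theta$, the inequality $d_m\le9/4$ is equivalent to

$$
5(\cosh6\theta-1)-27(\cosh4\theta-\cosh2\theta)+72\,\theta^2\ge0 .
$$

The Taylor coefficients of $\theta^2$ and $\theta^4$ vanish. For $j\ge3$, the coefficient of $\theta^{2j}/(2j)!$ is $5\cdot36^j-27(16^j-4^j)$. It is positive because $(9/4)^j>27/5$. This proves Eq. (S5).

### 2.3 Time-Dependent Noise

Write $\langle\delta(x)\delta(x+\tau)\rangle=\int e^{i\omega\tau}\mu(d\omega)$. The assumptions are that $\mu$ has total mass $\sigma^2$ and that $\omega^2\mu(d\omega)\le B\,d\omega/2\pi$.

The part of $\Phi$ due to $\delta$ has mean square $\int\big|\int_t^{t'}s\,e^{i\omega x}dx\big|^2\mu(d\omega)$. Since $s=\dot Y$,

$$
\int_t^{t'}s\,e^{i\omega x}dx=\Big[Ye^{i\omega x}\Big]_t^{t'}-i\omega\int_t^{t'}Ye^{i\omega x}dx . \tag{S6}
$$

We bound the squared norm of each term under $\mathbb E\int\mu(d\omega)$.

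The boundary term gives

$$
2\sigma^2Q-2\int\big|\mathbb E\,Y(t)e^{i\omega t}\big|^2\mu(d\omega)\le2\sigma^2Q .
$$

By Plancherel's theorem, the second term gives at most $B\,\mathbb E\big|\int_t^{t'}Y^2dx\big|$. A time $x$ lies between $t$ and $t'$ with probability at most $2e^{-\Gamma u(x)}$, so this is at most $2B\int e^{-\Gamma u(x)}Y^2dx$. The windows contribute exactly $Q/\Gamma$ to the last integral.

In pause $k$, the function $Y$ falls with unit slope from $\alpha=u_k-c_k$ to $-\beta$, where $\beta=c_{k+1}-u_k\le1/\Gamma$. This pause contributes $e^{-\Gamma u_k}(\alpha^3+\beta^3)/3$. We have

$$
e^{-\Gamma u_k}\frac{\alpha^3}3\le\int_{c_k}^{u_k}e^{-\Gamma u}(u-c_k)^2du,\qquad
e^{-\Gamma u_k}\frac{\beta^3}3\le e^{1/4}\int_{u_k}^{c_{k+1}}e^{-\Gamma u}(u-c_{k+1})^2du .
$$

The first inequality holds because $e^{-\Gamma u}$ decreases. The second is Jensen's inequality, since $u-u_k$ has mean $\beta/4$ under the weight $(u-c_{k+1})^2$. All these integration ranges are disjoint, so the pauses together contribute at most $e^{1/4}Q/\Gamma$. As $1+e^{1/4}<2.3$, the second term of Eq. (S6) has squared norm at most $4.6\,BQ/\Gamma$.

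Finally, let $t$ and $t'$ lie in windows $k$ and $k'$. The total pause time between them is $|c_k-c_{k'}|$. The part of $\Phi$ due to $\xi$ therefore has mean square at most

$$
\sigma_\xi^2\,\mathbb E(c_k-c_{k'})^2\le2\sigma_\xi^2\operatorname{Var}u=\frac{2\sigma_\xi^2}{\Gamma^2}.
$$

Minkowski's inequality now gives

$$
\sqrt{\mathbb E\langle\Phi^2\rangle}\le\sqrt{2Q}\left(\sigma+\sqrt{2.3B/\Gamma}\right)+\sqrt2\,\sigma_\xi/\Gamma .
$$

By Eq. (S5), the right-hand side is at most $\sqrt\Delta$. This proves Eq. (5).

## 3. Optimality of the Timing

Let the windows be any partition $I_1,\dots,I_N$ of $[0,\infty)$ into intervals. For quasi-static noise, pauses and pulse phases only add a constant phase to each window. Two photons whose detunings differ by $\omega$ thus have an overlap of modulus at most

$$
R(\omega)=\sum_k\left|\int_{I_k}w(u)e^{i\omega u}du\right|\le1 .
$$

Consequently $1-V\ge\langle1-R(\omega)^2\rangle$, where $\langle\omega^2\rangle=2\sigma^2$.

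Fix $\omega\ne0$, $U>0$ and $0<a<1/|\omega|$. Add $J=\lceil U/a\rceil$ cut points so that $[0,U]$ is divided into at most $N+J$ intervals of lengths $\ell_j\le a$. By the triangle inequality, this refinement can only increase $R$.

Let $w_j$ be the minimum of $w$ on interval $j$. Splitting $w=w_j+(w-w_j)$ there and using $\sin v/v\le1-v^2/6+v^4/120$ gives

$$
1-R\ge\sum_jw_j\ell_j\left(1-\frac{\sin(\omega\ell_j/2)}{\omega\ell_j/2}\right)
\ge\frac{\omega^2}{24}\left(1-\frac{\omega^2a^2}{80}\right)\sum_jw_j\ell_j^3 .
$$

By Hölder's inequality, and since $w_j\ge e^{-\Gamma a}w$ on interval $j$,

$$
\sum_jw_j\ell_j^3\ge\frac{\big(\sum_jw_j^{1/3}\ell_j\big)^3}{(N+J)^2}
\ge\frac{e^{-\Gamma a}}{(N+J)^2}\left(\int_0^Uw^{1/3}du\right)^3 .
$$

Take any sequence of partitions with $N\to\infty$, and then let $a\to0$ and $U\to\infty$. Since $\big(\int_0^\infty w^{1/3}du\big)^3=27/\Gamma^2$,

$$
\liminf N^2(1-R)\ge\frac{9\omega^2}{8\Gamma^2},\qquad\text{and hence}\qquad
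\liminf N^2(1-R^2)\ge\frac{9\omega^2}{4\Gamma^2}.
$$

Fatou's lemma gives $\liminf N^2(1-V)\ge9\sigma^2/(2\Gamma^2)$. Together with Eq. (6), this proves Eq. (7).

## 4. Quantum Environments

Replace the classical noise by the Hamiltonian $H_0P_G+H_1(P_X+P_D)$. Here $H_0$ and $H_1$ are self-adjoint, and their sum is essentially self-adjoint on the intersection of their domains. The initial environment state $E$ may be taken pure by purification.

Use $n$ windows and $n$ pauses, each of length $a=U/n$, followed by an open window. For emission at $u=(k-1)a+v<U$ with $0\le v<a$, the environment state at time $2U$ is

$$
E_u=\big(e^{-iaH_1}e^{-iaH_0}\big)^{n-k}\;e^{-iaH_1}e^{-i(a-v)H_0}e^{-ivH_1}\;\big(e^{-iaH_0}e^{-iaH_1}\big)^{k-1}E .
$$

Afterwards all these branches evolve under $H_0$, so their overlaps stay constant. Dropping the non-negative contribution of the open window,

$$
V\ge\int_0^U\!\!\int_0^Uw(u)\,w(u')\,|\langle E_u|E_{u'}\rangle|^2\,du\,du' .
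$$

The Trotter formula states that $(e^{-itH_0/m}e^{-itH_1/m})^m\to e^{-it(H_0+H_1)}$ strongly, uniformly for bounded $t$, and likewise in the opposite order [20]. The three middle factors of $E_u$ tend strongly to the identity. For each $0<u<U$, therefore,

$$
E_u\to e^{-i(U-u)(H_0+H_1)}e^{-iu(H_0+H_1)}E=e^{-iU(H_0+H_1)}E .
$$

The limit does not depend on $u$. Dominated convergence gives $\liminf_{n\to\infty}V\ge(1-e^{-\Gamma U})^2$, which is arbitrarily close to one for large $U$.

## 5. Imperfect Operations and Additional Decay

We model each of the $2N-1$ operations as an instantaneous channel whose half diamond-norm distance from the ideal operation is at most $\varepsilon$. Additional incoherent processes form a Lindblad term $\mathcal D$ with jump operators $J_i$ satisfying

$$
M=\sum_iJ_i^\dagger J_i\le\gamma\,(P_X+P_D).
$$

The faults may populate further levels. Any dynamics that acts only on those levels is allowed, because it vanishes on the ideal state.

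Fix a noise realization. Let $\varrho(t)$ be the ideal joint state of the QD and the emitted light, and let $p(t)$ be its exciton population. Then

$$
\|\mathcal D\varrho\|_1\le\operatorname{tr}(M\varrho)+\|M\varrho\|_1\le\gamma\,(p+\sqrt p).
$$

Physical evolutions contract the trace norm. By Duhamel's formula, the trace distance between the real and ideal outputs is at most

$$
(2N-1)\,\varepsilon+\frac\gamma2\int_0^\infty(p+\sqrt p)\,dt .
$$

In the windows $p=e^{-\Gamma u}$, so they contribute $3\gamma/(2\Gamma)$. In the pauses $p\le1$, and their total length is $c_N-c_1<(3\ln N+1)/\Gamma$. The distance is thus at most $q$ from Eq. (8), and this remains true after averaging over the noise.

The ideal output has exactly one photon, so the real output does with probability at least $1-q$. By Eq. (S4), its one-photon block $\rho_1$ satisfies $\langle\psi_0|\rho_1|\psi_0\rangle\ge1-\Delta/2-q$. Since $\operatorname{tr}\rho_1\le1$,

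$$
\frac{\operatorname{tr}\rho_1^2}{(\operatorname{tr}\rho_1)^2}\ge\langle\psi_0|\rho_1|\psi_0\rangle^2\ge1-\Delta-2q .
$$
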